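\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,noend,noline]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Observation}[Theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\sspi}{\textsf{SSPI}}
\newcommand{\psample}{$p$-\textsf{Sample}}
\newcommand{\preview}{$p$-\textsf{Preview}}

\title{\textbf{A Short Proof for Online Allocation from Few Samples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online allocation, $n$ requests for $m$ resources have to be served one at a time. Faw, Singla, and Wang recently showed that one sample from each of a random $p$-fraction of the request distributions is enough to be $(1\pm O(\eps))$-competitive under adversarial order. For Online Resource Allocation they need budgets $\Omega(p^{-1}\eps^{-2}\log(m/\eps))$. For Online Load Balancing, with failure probability $\delta$, they need optimal makespan $\Omega(p^{-1}\eps^{-2}\log(m/\delta))$. Their proof is a reduction to two theorems about random-order algorithms.

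\smallskip
We give a short, self-contained proof of both results. One rule serves both problems: solve the offline LP on the arriving request together with a suitable set of samples, and round. One lemma, proved by exposing the samples once forward and once backward, shows that the online loads track the loads of these LPs. We use no random-order theorem, no LP duality, and no estimate of the optimum.
\end{abstract}

\section{Introduction}

Online allocation asks how to share $m$ resources among $n$ requests when each request must be served before the next is seen. A request offers several decisions, and each decision puts some load on the resources. In \emph{Online Resource Allocation} the decisions also have values, and we maximize the total value subject to a budget on every resource. In \emph{Online Load Balancing} we minimize the largest load, called the \emph{makespan}.

A competitive ratio of $1\pm\eps$ is impossible in the worst case. It becomes possible if the requests arrive in random order and the budgets, or the optimal makespan, exceed $\eps^{-2}$ times a logarithmic factor \cite{KRTV18,AD15,GM16}. For adversarial order, there are two standard ways to give the algorithm a little data instead.

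\medskip\noindent\textbf{(i) Prophet model.}
The requests are independent draws from unknown distributions. In the single-sample version (\sspi{}), the algorithm sees one extra draw from each distribution in advance. Ghuge, Singla, and Wang \cite{GSW25} obtained ratio $1-\eps$ for resource allocation with budgets $\Omega(\eps^{-6}\log^4(nm/\eps))$.

\medskip\noindent\textbf{(ii) \psample{} model.}
The requests are arbitrary, and the algorithm sees a random $p$-fraction of them in advance \cite{KNR20,KNR22}. Ratio $1+\eps$ for load balancing was obtained by Argue, Frieze, Gupta, and Seiler \cite{AFGS22} for restricted assignment, and by Gupta and Molinaro \cite{GM26} in general. The latter result needs optimal makespan $\Omega(p^{-1}\eps^{-8}\log^5(nmK/\eps))$ for jobs with $K$ options.

\medskip
Faw, Singla, and Wang \cite{FSW26} proved nearly tight bounds for both problems in a common generalization of these models, which they call \preview{}. They simulate a random-order algorithm on the samples and transfer its guarantee to the online requests. The random-order guarantees are imported from \cite{KRTV18} and, after a modification, from \cite{GM16}. For load balancing they also pass through packing-covering LPs and estimate the optimum from the samples. This is the only earlier proof we know, and it suggests a question:
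\begin{quote}
\emph{Do these bounds have one direct proof, using only elementary concentration inequalities?}
\end{quote}

\subsection{Main Results}

We give such a proof. The next theorem contains Theorems 1.1 and 1.2 of \cite{FSW26}, with explicit constants. Throughout, $\opt$ is the expected value of the fractional hindsight optimum.

\begin{Theorem}[Main results for \sspi{} and \psample{}]\label{thm:main}
Let $\eps,\delta\in(0,1)$ and $p\in(0,1]$. The following hold in the \preview{} model, and hence in the \psample{} model and, with $p=1$, in the \sspi{} model.
\begin{enumerate}
\item For online resource allocation with budgets $B_j\ge 8p^{-1}\eps^{-2}\ln(m/\eps)$, some algorithm respects all budgets and has expected value at least $(1-9\eps)\opt$.
\item For online generalized load balancing with $\opt\ge 80p^{-1}\eps^{-2}\ln(m/\delta)$, some algorithm has makespan at most $(1+3\eps)\opt$ with probability at least $1-\delta$.
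\end{enumerate}
\end{Theorem}

Both algorithms solve one LP per request. The load-balancing algorithm does not depend on $\eps$, $\delta$, or $\opt$. The same argument gives the packing-covering guarantee of \cite{FSW26} (Theorem~\ref{thm:pc}). We do not reprove their lower bounds, their reduction for arbitrary random-order algorithms, or its consequence for pricing queries.

\subsection{Our Techniques}

Put the $s=pn$ samples in a random order $\sigma_1,\dots,\sigma_s$, and suppose at first that $p=1$.

\medskip\noindent\textbf{Re-solving on the samples.}
When the request whose sample is $\sigma_i$ arrives, solve the offline LP on this request and $\sigma_1,\dots,\sigma_{i-1}$, and round. Re-solving on a prefix is the algorithm of Kesselheim, Radke, T\"onnis, and V\"ocking \cite{KRTV18}, and letting an online request stand in for its sample is the idea of \cite{FSW26}. We analyze the combination directly, by comparing three loads: that of the online request, the one that $\sigma_i$ would get in its place, and the average load per request in the LP on $\sigma_1,\dots,\sigma_i$. The first two have equal conditional means when the samples are exposed forward. The last two have equal conditional means when they are exposed backward. Aden-Ali, Cherapanamjeri, Shetty, and Zhivotovskiy \cite{ACSZ23} use such a pair of martingales to turn leave-one-out bounds into high-probability bounds for i.i.d.\ learning. The comparison never looks at the objective of the LP, so it works for maximization and minimization alike.

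\medskip\noindent\textbf{Using the longer side.}
A short prefix says little about the whole instance. In \cite{ACSZ23} short prefixes are discarded, but here every position has a request to serve. For $i\le s/2$ we therefore use the \emph{suffix} $\sigma_{i+1},\dots,\sigma_s$. Every LP now contains more than $s/2$ requests, and a single Chernoff bound controls its optimum. For load balancing we can then simply minimize the makespan in each LP. This replaces the algorithm of \cite{GM16}, the passage through packing-covering, and the estimation of $\opt$.

\medskip\noindent\textbf{Extension to $p<1$.}
We split the indices at random into $s$ \emph{rows} of nearly equal size, each containing one sampled index. Given the rows, $\sigma_i$ is exactly a draw from the average distribution of row $i$, so it can represent the whole row. This replaces the auxiliary sampling process of \cite[Appendix A.2]{FSW26}.

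\medskip\noindent\textbf{Handling budget exhaustion.}
Values are unbounded, so a rare overflow could be expensive. We borrow the remedy of \cite[Section 4.2]{FSW26}: the lost decisions, scaled up, form a feasible solution of the fluid relaxation. Our load bound has an exponential tail, so we do not need their second-moment argument or their good and bad sample histories.

\subsection{Further Related Work}

\noindent\textbf{Sample-based online allocation.}
Reductions from sample models to random order go back to Azar, Kleinberg, and Weinberg \cite{AKW14}, and Gupta, Kehne, and Levin \cite{GKL24} gave one for covering problems. Solving an offline problem on samples together with the current request has also been used for matching \cite{KNR22} and for XOS auctions \cite{CZ26}, where the ratios are constants.

\medskip\noindent\textbf{Concentration.}
Both of our inequalities are standard. Lemma~\ref{lem:mart} is a form of the supermartingale bound in \cite[Appendix A.2]{FSW26}, which follows \cite{BLLRS11}. Lemma~\ref{lem:sample} is a Chernoff bound for sampling without replacement, as in \cite{Hoe63}. Chaining bounds of the form $\E e^W\le1$ by convexity is the method of exponential stochastic inequalities \cite{GPM23}. The short proofs are included.

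\section{Model and Preliminaries}

\begin{Definition}[Online Allocation problem]
Request $\gamma_t$, for $t\in[n]$, consists of its index $t$, a finite set of decisions, and a load $a_{t,j}(\theta)\in[0,1]$ for every decision $\theta$ and resource $j\in[m]$. The algorithm must choose one decision when the request arrives.
\begin{itemize}
\item In \textbf{Online Resource Allocation}, decision $\theta$ has value $v_t(\theta)\ge0$, and every request has a null decision $\phi$ with no value and no load. We maximize the total value, keeping the total load on each resource $j$ at most $B_j$.
\item In \textbf{Online Generalized Load Balancing}, we minimize the largest total load on a resource.
\end{itemize}
\end{Definition}

\begin{Definition}[\preview{} model \cite{FSW26}]
There are unknown distributions $\D_1,\dots,\D_n$ and a uniformly random set $S\subseteq[n]$ of size $s=pn$. The algorithm knows $n$ and first sees a sample $\tilde\gamma_t\sim\D_t$ for each $t\in S$. Then the requests $\gamma_t\sim\D_t$, $t\in[n]$, arrive in order. All draws are independent.
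\end{Definition}

The case $p=1$ is \sspi{}, and the case of point masses is \psample{}.

\paragraph{Benchmarks.}
A \emph{fractional allocation} of a set of requests gives each request a probability distribution over its decisions. Its value and loads are the expected totals. We write $\opt$ for the expected objective of the best fractional allocation of $\{\gamma_1,\dots,\gamma_n\}$, and assume that it is finite.

A \emph{plan} specifies, for every $t$, a joint law of a request $\gamma_t\sim\D_t$ and a decision $\theta_t^*$ for it. Its load on resource $j$ is $\sum_t\E[a_{t,j}(\theta^*_t)]$, and its value is $\sum_t\E[v_t(\theta_t^*)]$. Plans are the solutions of the usual fluid relaxation. Only the $n$ separate laws matter, so we may always draw the pairs $(\gamma_t,\theta_t^*)$ independently. Rounding the hindsight optimum and recording the law of each pair gives the following.

\begin{Observation}\label{obs:plan}
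For resource allocation, some plan has value $\opt$ and load at most $B_j$ on every resource $j$. For load balancing, some plan has load at most $\opt$ on every resource.
\end{Observation}

\paragraph{Concentration.}
Call a random variable $W$ \emph{tame} if $\E e^W\le1$. Anything bounded above by a tame variable is tame. If $W,W_1,\dots,W_N$ are tame, with arbitrary dependence, then:
\begin{itemize}
\item[(T1)] $\pr[W>u]\le e^{-u}$, by Markov's inequality.
\item[(T2)] $\sum_i w_iW_i$ is tame for constants $w_i\ge0$ with $\sum_iw_i\le1$, by convexity of $\exp$.
\item[(T3)] $\max_iW_i-\ln N$ is tame, since $e^{\max_i W_i}\le\sum_ie^{W_i}$.
\end{itemize}
The next two lemmas hold for all $\eps\in(0,1]$ and are proved in Appendix~\ref{app}.

\begin{Lemma}\label{lem:mart}
Let $(X_i,Y_i)$ be a finite sequence of random pairs in $[0,1]^2$, where each $X_i-Y_i$ has mean zero given the earlier pairs. Then $\eps\sum_i\big((1-\eps)X_i-Y_i\big)$ is tame.
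\end{Lemma}

\begin{Lemma}\label{lem:sample}
Let $\xi_1,\dots,\xi_N\in[0,1]$ be independent, let $T$ be an independent uniformly random $r$-subset of $[N]$, and let $U=\sum_{t\in T}\xi_t$. Then $\eps\big(U-(1+\eps)\E U\big)$ and $\eps\big((1-\eps)\E U-U\big)$ are tame.
\end{Lemma}

\section{Online Allocation via Re-solving}\label{sec:framework}

An \emph{offline solver} maps each set $A$ of requests with distinct indices to a fractional allocation $(x^A_\gamma)_{\gamma\in A}$. Its output must depend only on the set $A$. For example, it may sort the requests by index and run a deterministic LP algorithm. For a function $f\ge0$ of a request and a decision, put
\[
f(\gamma\mid A)=\sum_\theta x^A_\gamma(\theta)\,f(\gamma,\theta)
\qquad\text{and}\qquad
f(A)=\sum_{\gamma\in A}f(\gamma\mid A).
\]
In particular, $a_j(A)$ and $v(A)$ denote the solver's load on resource $j$ and its value.

\medskip
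\begin{algorithm}[H]
\caption{\textsc{Re-solving on the Longer Side}}\label{alg}
\KwIn{an offline solver, the horizon $n$, and the samples $(\tilde\gamma_t)_{t\in S}$}
Draw a permutation $\pi$ of $[n]$, uniformly among those with $\{\pi(1),\dots,\pi(s)\}=S$.\\
For $i\in[s]$, let $\sigma_i=\tilde\gamma_{\pi(i)}$, and let \emph{row} $i$ be $R_i=\{\pi(q): q\in[n],\ q\equiv i \pmod s\}$.\\
Let $C_i=\{\sigma_1,\dots,\sigma_{i-1}\}$ if $i>s/2$, and $C_i=\{\sigma_{i+1},\dots,\sigma_s\}$ if $i\le s/2$.\\
\For{each online request $\gamma_t$}{
Find the row $R_i$ containing $t$, and run the solver on $A=C_i\cup\{\gamma_t\}$.\\
Draw the decision $\theta_t$ from $x^A_{\gamma_t}$, using fresh coins.
}
\end{algorithm}
\medskip

The only sampled index in $R_i$ is $\pi(i)$, and $\sigma_i\notin C_i$, so the solver always receives distinct indices. For the analysis, let $A_i=C_i\cup\{\sigma_i\}$, $r_i=|A_i|$, and $k_i=|R_i|$. These sizes are deterministic, and
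\begin{equation}\label{eq:sizes}
r_i>s/2,\qquad k_i\le\lceil 1/p\rceil\le 2/p,\qquad \textstyle\sum_i k_i=n.
\end{equation}

\begin{Observation}\label{obs:rows}
By the \emph{data} of row $i$ we mean $\sigma_i$ together with the online requests and coins of the indices in $R_i$.
\begin{enumerate}
\item[(a)] Given $R_1,\dots,R_s$, the data of different rows are independent, and $\sigma_i\sim\frac1{k_i}\sum_{t\in R_i}\D_t$.
\item[(b)] Given the set of samples, their order $\sigma_1,\dots,\sigma_s$ is uniformly random. Also, $A_i$ has the law of $\{\gamma_t:t\in T\}$, where $T$ is an independent uniformly random $r_i$-subset of $[n]$.
\end{enumerate}
\end{Observation}
\begin{proof}
Since $S$ is uniform, $\pi$ is a uniform permutation of $[n]$, and (b) follows. Given the rows as sets, $\pi$ orders them uniformly and independently. So the indices $\pi(i)\in R_i$ are uniform and independent, which gives (a).
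\end{proof}

The key lemma says that each request in row $i$ behaves like an average member of $A_i$.

\begin{Lemma}\label{lem:key}
For any offline solver and any $f\ge0$, let
\[
L=\sum_{t=1}^nf(\gamma_t,\theta_t)
\qquad\text{and}\qquad
\bar L=\sum_{i=1}^s \frac{k_i}{r_i}\,f(A_i).
\]
\begin{enumerate}
\item \emph{Expectation:} $\E L=\E\bar L$.
\item \emph{Deviation:} If $f\le1$ and $\eps\in(0,1]$, then $\frac{\eps p}{8}\big((1-2\eps)L-\bar L\big)$ and $\frac{\eps p}{8}\big((1-2\eps)\bar L-L\big)$ are tame.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $L=\sum_iX_i$ and $\bar L=\sum_iZ_i$, where
\[
X_i=\sum_{t\in R_i}f(\gamma_t,\theta_t),\qquad
Y_i=k_i\,f(\sigma_i\mid A_i),\qquad
Z_i=\frac{k_i}{r_i}\,f(A_i).
\]
Consider first the half $H=\{i:i>s/2\}$, on which $A_i=\{\sigma_1,\dots,\sigma_i\}$.

\emph{Forward.} Condition on $R_1,\dots,R_s$ and on the data of rows $1,\dots,i-1$. This fixes $C_i$ and the pairs $(X_\ell,Y_\ell)$ with $\ell\in H$, $\ell<i$. By Observation~\ref{obs:rows}(a), both $X_i$ and $Y_i$ have conditional mean
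\[
\sum_{t\in R_i}\E_{\gamma\sim\D_t}\big[f(\gamma\mid C_i\cup\{\gamma\})\big].
\]

\emph{Backward.} Condition instead on the sets $A_s,A_{s-1},\dots,A_i$ alone. This fixes $Z_i$ and the pairs $(Y_\ell,Z_\ell)$ with $\ell>i$. By Observation~\ref{obs:rows}(b), $\sigma_i$ is a uniform element of $A_i$. So $Y_i$ has conditional mean $Z_i$.

The same two arguments apply to the half $H=\{i:i\le s/2\}$ when the rows are read in the opposite order. Hence $\E X_i=\E Y_i=\E Z_i$ for all $i$, which proves Property 1.

If $f\le1$, then $X_i,Y_i,Z_i\in[0,2/p]$ by \eqref{eq:sizes}. For each half $H$, Lemma~\ref{lem:mart}, applied once in each direction, shows that
\[
\frac{\eps p}{2}\sum_{i\in H}\big((1-\eps)X_i-Y_i\big)
\qquad\text{and}\qquad
\frac{\eps p}{2}\sum_{i\in H}\big((1-\eps)Y_i-Z_i\big)
\]
are tame. Give the first weight $(1-\eps)/4$ and the second weight $1/4$, and add over both halves. The $Y_i$ cancel, so $\frac{\eps p}8\big((1-\eps)^2L-\bar L\big)$ is tame by (T2). As $(1-\eps)^2\ge1-2\eps$, this is the first claim of Property 2. Exchanging $X$ and $Z$ gives the second.
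\end{proof}

When $f$ is the load on resource $j$, we write $L_j$ and $\bar L_j$ for $L$ and $\bar L$.

\section{Applications to Resource Allocation}

We prove Theorem~\ref{thm:main}(1). Assume $\eps<1/9$, since otherwise there is nothing to prove. Run Algorithm~\ref{alg} with the solver that, over fractional allocations of $A$,
\begin{equation}\label{eq:lp}
\text{maximizes } v(A)\quad\text{subject to}\quad a_j(A)\le(1-4\eps)\frac{|A|}{n}B_j\quad\text{for all } j.
\end{equation}
Take the decision $\theta_t$ if it fits in the remaining budgets, and take $\phi$ otherwise. Let $\alg$ be the value collected. The totals $L_j$ still count every $\theta_t$, whether taken or not.

Let $V$ be the supremum of the values of plans that have load at most $B_j$ on every resource $j$. Then $V\ge\opt$ by Observation~\ref{obs:plan}. Also $V\le n\,\opt<\infty$, because any single decision fits in the budgets.

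\begin{Theorem}\label{thm:ra}
If $B_j\ge8p^{-1}\eps^{-2}\ln(m/\eps)$ for all $j$, then $\E[\alg]\ge(1-9\eps)V$.
\end{Theorem}

Let $E_t$ be the event that $\sum_{t'\ne t}a_{t',j}(\theta_{t'})>B_j-1$ for some $j$. Outside $E_t$, the decision $\theta_t$ is taken. We show that the LPs have high value and that little of it is lost on the events $E_t$.

\begin{Lemma}\label{lem:value}
For every $i\in[s]$, we have $\E[v(A_i)]\ge(1-7\eps)\frac{r_i}{n}V$.
\end{Lemma}

\begin{Lemma}\label{lem:loss}
We have $\sum_t\E\big[v_t(\theta_t)\one[E_t]\big]\le2\eps V$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ra}]
By Property 1 of Lemma~\ref{lem:key} and these two lemmas,
\[
\E[\alg]\ \ge\ \sum_i\frac{k_i}{r_i}\E[v(A_i)]-\sum_t\E\big[v_t(\theta_t)\one[E_t]\big]\ \ge\ (1-7\eps)V-2\eps V.\qedhere
\]
\end{proof}

\subsection{Bounding the Value of the LPs: Proof of Lemma~\ref{lem:value}}

Fix a plan with loads at most $B_j$, and draw its pairs $(\gamma_t,\theta_t^*)$ independently. By Observation~\ref{obs:rows}(b), we may take $A_i=\{\gamma_t:t\in T\}$ for an independent uniform $r_i$-subset $T$. Put $\beta_j=r_iB_j/n\ge pB_j/2$. Let $G$ be the event that $\sum_{t\in T}a_{t,j}(\theta^*_t)\le(1+2\eps)\beta_j$ for all $j$. On $G$, putting weight $1-6\eps$ on each $\theta_t^*$ and the rest on $\phi$ is feasible for \eqref{eq:lp}.

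Fix $t$, and condition on $t\in T$ and on $(\gamma_t,\theta_t^*)$. The rest of $T$ is a uniform $(r_i-1)$-subset of the other $n-1$ indices, so its load $U_j$ on resource $j$ has mean at most $\beta_j$. By Lemma~\ref{lem:sample} and (T1),
\[
\pr\big[U_j>(1+2\eps)\beta_j-1\big]\ \le\ e^{\eps-\eps^2\beta_j}\ \le\ e^{\eps}(\eps/m)^4\ \le\ \eps/m.
\]
So $G$ has conditional probability at least $1-\eps$, and
\[
\E[v(A_i)]\ \ge\ (1-6\eps)\sum_t\E\big[v_t(\theta_t^*)\one[t\in T]\one[G]\big]\ \ge\ (1-6\eps)(1-\eps)\frac{r_i}n\sum_t\E[v_t(\theta_t^*)].
\]
Taking the supremum over plans proves the lemma. \qed

\subsection{Bounding the Lost Value: Proof of Lemma~\ref{lem:loss}}

The constraints in \eqref{eq:lp} give $\bar L_j\le(1-4\eps)B_j$. So $\frac{\eps p}8\big((1-2\eps)L_j-(1-4\eps)B_j\big)$ is tame by Lemma~\ref{lem:key}. Note that $\eps B_j\ge16/p\ge1$. If $L_j>B_j-1+u$ with $u\ge0$, then $(1-2\eps)L_j-(1-4\eps)B_j>\eps B_j+u/2$. By (T1),
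\begin{equation}\label{eq:tail}
\pr[L_j>B_j-1+u]\ \le\ e^{-\eps^2pB_j/8-\eps pu/16}\ \le\ \frac{\eps}{m}\,e^{-\eps pu/16}.
\end{equation}
Let $E$ be the event that $L_j>B_j-1$ for some $j$. It contains every $E_t$. Setting $u=0$ in \eqref{eq:tail} gives $\pr[E]\le\eps$, and integrating over $u$ gives $\E[(L_j-B_j)^+]\le16/p\le\eps B_j$. Hence
\begin{equation}\label{eq:badload}
\sum_t\E\big[a_{t,j}(\theta_t)\one[E_t]\big]\ \le\ \E\big[L_j\one[E]\big]\ \le\ B_j\,\pr[E]+\E[(L_j-B_j)^+]\ \le\ 2\eps B_j.
\end{equation}

Now define a plan as follows. For each $t$, with probability $\pr[E_t]/(2\eps)\le1$, draw $(\gamma_t,\theta_t)$ from its law conditioned on $E_t$. Otherwise draw $\gamma_t\sim\D_t$ and choose $\phi$. The event $E_t$ is independent of $\gamma_t$, since Algorithm~\ref{alg} does not use $\gamma_t$ to choose any other $\theta_{t'}$. So the request has law $\D_t$ in both cases, and this is indeed a plan. Its loads are at most $B_j$ by \eqref{eq:badload}. Therefore its value, which is $\frac1{2\eps}\sum_t\E[v_t(\theta_t)\one[E_t]]$, is at most $V$. \qed

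\section{Applications to Load Balancing and Mixed Packing-Covering}

\subsection{Generalized Load Balancing}

Run Algorithm~\ref{alg} with the solver that minimizes the fractional makespan $M(A)=\max_ja_j(A)$, and take every $\theta_t$. The resulting makespan is $\alg=\max_jL_j$.

\begin{Theorem}\label{thm:lb}
For all $\eps\in(0,1/4]$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\alg\ \le\ (1+6\eps)\opt+\frac{20\ln(m/\delta)}{p\eps}.
\]
\end{Theorem}

Applying this with $\eps/4$ in place of $\eps$ gives Theorem~\ref{thm:main}(2). The bound stays true if $\opt$ is replaced by the expected integral optimum, which can only be larger.

\begin{proof}
Let $\bar M=\sum_i\frac{k_i}{r_i}M(A_i)$, so that $\bar L_j\le\bar M$ for all $j$. By Lemma~\ref{lem:key} and (T3),
\begin{equation}\label{eq:lb1}
\frac{\eps p}{8}\big((1-2\eps)\alg-\bar M\big)-\ln m\quad\text{is tame.}
\end{equation}

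Next, serve $A_i$ by independent draws from the plan of Observation~\ref{obs:plan}. By Observation~\ref{obs:rows}(b), each resulting load is a sum as in Lemma~\ref{lem:sample}, with mean at most $r_i\opt/n$. The largest of these loads is at least $M(A_i)$. So $\eps\big(M(A_i)-(1+\eps)r_i\opt/n\big)-\ln m$ is tame by (T3). Combine these variables with weights $pk_i/(2r_i)$, which sum to at most $1$ by \eqref{eq:sizes}. By (T2),
\begin{equation}\label{eq:lb2}
\frac{\eps p}{2}\big(\bar M-(1+\eps)\opt\big)-\ln m\quad\text{is tame.}
\end{equation}

Finally, combine \eqref{eq:lb1} and \eqref{eq:lb2} with weights $4/5$ and $1/5$. The term $\bar M$ cancels, so the variable $\frac{\eps p}{10}\big((1-2\eps)\alg-(1+\eps)\opt\big)-\ln m$ is tame. By (T1), with probability at least $1-\delta$,
\[
(1-2\eps)\alg\ \le\ (1+\eps)\opt+\frac{10\ln(m/\delta)}{p\eps}.
\]
Dividing by $1-2\eps\ge1/2$ finishes the proof.
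\end{proof}

\subsection{Packing-Covering Multiple-Choice LPs}

This subsection is not needed for Theorem~\ref{thm:main}. It recovers \cite[Corollary 5.4]{FSW26}. Each decision now has $m$ packing loads and $m$ covering loads in $[0,1]$, marked by superscripts $\mathsf p$ and $\mathsf c$. We want the totals to be at most $B_j^{\mathsf p}$ and at least $B_j^{\mathsf c}$, respectively. Run Algorithm~\ref{alg} with the solver that minimizes $\kappa\in\mathbb R$ subject to
\[
a^{\mathsf p}_j(A)\le(1+\kappa)\frac{|A|}nB_j^{\mathsf p}
\qquad\text{and}\qquad
a^{\mathsf c}_j(A)\ge(1-\kappa)\frac{|A|}nB_j^{\mathsf c}
\qquad\text{for all } j.
\]

\begin{Theorem}\label{thm:pc}
Let $\eps\in(0,1/4]$ and $\delta\in(0,1)$. Suppose that some plan satisfies all $2m$ bounds, and that each bound is at least $B=8p^{-1}\eps^{-2}\ln(4m/\delta)$. Then, with probability at least $1-\delta$, we have $L_j^{\mathsf p}\le(1+10\eps)B_j^{\mathsf p}$ and $L_j^{\mathsf c}\ge(1-5\eps)B_j^{\mathsf c}$ for all $j$.
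\end{Theorem}
\begin{proof}
Serve $A_i$ by independent draws from the plan. For one constraint, let $U$ be the resulting load and let $\beta\ge pB/2$ be $r_i/n$ times its bound. Its relative violation $\rho$ is $U/\beta-1$ for packing and $1-U/\beta$ for covering. By Lemma~\ref{lem:sample}, $\eps\beta(\rho-\eps)$ is tame, and by (T2) so is $\frac{\eps pB}2(\rho-\eps)$.

The solver's optimum $\kappa(A_i)$ is at most the largest of these $2m$ violations. Let $\bar\kappa=\sum_i\frac{k_i}n\kappa(A_i)$. By (T3) and (T2), $\frac{\eps pB}2(\bar\kappa-\eps)-\ln(2m)$ is tame. So $\bar\kappa\le2\eps$ with probability at least $1-\delta/2$, and then $\bar L_j^{\mathsf p}\le(1+2\eps)B_j^{\mathsf p}$ and $\bar L_j^{\mathsf c}\ge(1-2\eps)B_j^{\mathsf c}$. By Lemma~\ref{lem:key} and a union bound, with probability at least $1-\delta/2$,
\[
(1-2\eps)L_j^{\mathsf p}\le\bar L_j^{\mathsf p}+\eps B
\qquad\text{and}\qquad
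L_j^{\mathsf c}\ge(1-2\eps)\bar L_j^{\mathsf c}-\eps B
\qquad\text{for all } j.
\]
Together these inequalities give the claim.
\end{proof}

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mart}]
Let $u=1-e^{-\eps}$. Then $\eps-\eps^2/2\le u\le\eps$, so $\ln(1+u)\ge u-u^2/2\ge\eps(1-\eps)$. For $x,y\in[0,1]$, convexity gives
\[
e^{\eps((1-\eps)x-y)}\ \le\ (1+u)^x(1-u)^y\ \le\ (1+ux)(1-uy)\ \le\ 1+u(x-y).
\]
So each factor $e^{\eps((1-\eps)X_i-Y_i)}$ has mean at most $1$ given the earlier pairs. By induction, their product has mean at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We may assume $r\ge1$. Maclaurin's inequality \cite[Theorem 52]{HLP52} states that, for $z_1,\dots,z_N\ge0$, the average of $\prod_{t\in T}z_t$ over all $r$-subsets $T$ is at most $(\frac1N\sum_tz_t)^r$. Apply it to $z_t=\E e^{\lambda\xi_t}$, which is at most $1+(e^\lambda-1)\E\xi_t$ by convexity. This gives
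\[
\E e^{\lambda U}\ \le\ \Big(1+(e^\lambda-1)\frac{\E U}r\Big)^r\ \le\ e^{(e^\lambda-1)\E U}.
\]
Now take $\lambda=\pm\eps$ and use $e^\lambda-1\le\lambda+\lambda^2$.
\end{proof}

\end{document}
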